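\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\Z}{\mathbf Z}\newcommand{\R}{\mathbf R}\newcommand{\C}{\mathbf C}
\newcommand{\cS}{\mathcal S}\newcommand{\cQ}{\mathcal Q}\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}\newcommand{\sfR}{\mathsf R}\newcommand{\fo}{\mathfrak o}
\newcommand{\wt}{\widetilde}\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\ev}{ev}

\title{Unoriented skein exact triangles of\\ instanton $\cS$-complexes for arbitrary links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

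\begin{abstract}
Daemi and Scaduto proved unoriented skein exact triangles for the singular instanton $\cS$-complexes of links with non-zero determinant in integer homology $3$-spheres. We remove both hypotheses: the triangle holds for every skein triple, in every closed oriented $3$-manifold, with any bundle data. The $\cS$-complex depends on a chamber of perturbations, and raising the chamber by one suspends it. In homology spheres we iterate the triangle to a cube of resolutions. For links in the $3$-sphere this gives a spectral sequence from reduced Bar-Natan homology over $\Z[x]$ to equivariant singular instanton homology, answering a question of Daemi and Scaduto. The proofs use no obstructed gluing theory.
\end{abstract}

\tableofcontents

\section{Introduction}

Equivariant singular instanton Floer theory was developed by Daemi and Scaduto \cite{DS1,DS2} on foundations laid by Kronheimer and Mrowka \cite{KM1,KM2}. It assigns an $\cS$-complex $\wt C(Y,L)$ to a based link of non-zero determinant in an integer homology $3$-sphere, and the main theorem of \cite{DS2} is an unoriented skein exact triangle for these complexes. Here we prove such a triangle for all links in all closed oriented $3$-manifolds. We begin with homology spheres, where the statement is most explicit.

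Coefficients are in $\Z$ throughout. A basepoint includes an orientation of the link at that point, and it lies outside all skein balls.

\subsection{Exact triangles for links of any determinant}

Three links $L,L',L''$ form a \emph{skein triple} if they agree outside a ball, inside which they are the three pairs of opposite edges of a tetrahedron, in the cyclic order of \cite[Figure 1]{DS2}. Consecutive links are joined by saddle cobordisms. Suppose that $Y$ is an integer homology sphere and that $L$ has one more component than $L'$ and $L''$. Using orientations that extend over the saddles, put
\[
\epsilon(L,L')=\sigma(Y,L)-\sigma(Y,L'),\qquad \epsilon(L'',L)=\sigma(Y,L'')-\sigma(Y,L).
\]
These numbers lie in $\{-1,0,1\}$ and do not depend on the orientations. When all three determinants are non-zero, \cite[\S1.2]{DS2} gives an exact triangle relating the three $\cS$-complexes. In it, the complex of $L'$ is replaced by its suspension $\Sigma\wt C(Y,L')$ if $\epsilon(L,L')=-1$, and that of $L''$ by $\Sigma^{-1}\wt C(Y,L'')$ if $\epsilon(L'',L)=-1$.

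If the determinant vanishes, the reducible flat connections are degenerate. Daemi and Scaduto suggest in \cite[\S1.5]{DS2} that perturbing them should give an invariant up to suspension, and they expect their triangles to extend. Both expectations are confirmed below. Write $\eta(Y,L)$ for the first Betti number of the double branched cover.

\begin{theorem}\label{thm:inv}
Let $L$ be any based link in an integer homology sphere $Y$. For each $n\in\frac12\eta(Y,L)+\Z$ there is a $\Z/2$-graded singular instanton $\cS$-complex $\wt C_n(Y,L)$, well defined up to homotopy equivalence, and
\[
\wt C_{n+1}(Y,L)\simeq\Sigma\wt C_n(Y,L).
\]
If $L$ has non-zero determinant, then $\wt C_0(Y,L)$ is the complex of \cite{DS2}.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $L,L',L''$ be any based skein triple in an integer homology sphere $Y$, where $L$ has one more component than the others. For $n\in\frac12\eta(Y,L)+\Z$ put
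\[
n'=n+\tfrac12\bigl(1-\epsilon(L,L')\bigr),\qquad n''=n-\tfrac12\bigl(1-\epsilon(L'',L)\bigr).
\]
Then there is an exact triangle of $\cS$-complexes
\[
\wt C_{n''}(Y,L'')\longrightarrow\wt C_n(Y,L)\longrightarrow\wt C_{n'}(Y,L')\longrightarrow\wt C_{n''}(Y,L''),
\]
whose first two maps have even degree and are induced by the saddles.
\end{theorem}

For non-zero determinants and $n=0$ these are the three cases of \cite{DS2}. Let $I_n(Y,L)$ be the irreducible homology of $\wt C_n(Y,L)$. Let $\xi(Y,L)$ be the Murasugi signature, that is, the average of $\sigma(Y,L)$ over all orientations, and let $\lambda(Y)$ be the Casson invariant.

\begin{cor}\label{cor:euler}
$\chi(I_n(Y,L))=2^{|L|-2}\,\xi(Y,L)+2^{|L|+1}\lambda(Y)-2^{|L|-1}n$.
\end{cor}

The case $n=0$ proves the formula expected in \cite[\S8.1]{DS2}, except that the term $4\lambda(Y)$ there must be multiplied by $2^{|L|-1}$.

\subsection{Exact triangles in any $3$-manifold}

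Now let $Y$ be any closed connected oriented $3$-manifold. Bundle data is given by a $1$-manifold $\omega$ with $\partial\omega=\omega\cap L$, disjoint from the basepoint and the skein ball. The reducible flat connections form a finite union of tori. The number $n$ is replaced by a \emph{chamber}, which consists of an element of a $\Z$-torsor for each torus (Definition \ref{def:chamber}). Chambers for the links of a skein triple are \emph{balanced} if, at reducible connections on the saddles, the linearized instanton equation has index zero in the directions normal to the reducibles.

\begin{theorem}\label{thm:general}
Let $Y$ and $\omega$ be arbitrary.
\begin{itemize}
\item[(i)] A based link $L$ and a chamber $n$ determine an $\cS$-complex $\wt C^\omega_n(Y,L)$, up to homotopy equivalence and grading shift. We have $\wt C^\omega_{n+1}(Y,L)\simeq\Sigma\wt C^\omega_n(Y,L)$, and the equivariant homology $\wh I^\omega(Y,L)$ is independent of the chamber.
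\item[(ii)] For any based skein triple $L,L',L''$, every chamber of $L$ extends to a balanced triple $n,n',n''$. For every balanced triple there is an exact triangle of $\cS$-complexes
\[
\wt C^\omega_{n''}(Y,L'')\longrightarrow\wt C^\omega_n(Y,L)\longrightarrow\wt C^\omega_{n'}(Y,L')\longrightarrow\wt C^\omega_{n''}(Y,L''),
\]
two of whose maps are induced by the saddles. In particular the $\Z[x]$-modules $\wh I^\omega$ satisfy an unoriented skein exact triangle.
\end{itemize}
\end{theorem}

\subsection{Cubes of resolutions and Bar-Natan homology}

Daemi and Scaduto ask in \cite[\S1.5]{DS2} whether the spectral sequence of \cite{KM2} has an equivariant version, relating $\cS$-complexes to an equivariant form of Khovanov homology. This requires unlinks, which have determinant zero.

\begin{theorem}\label{thm:ss}
Let $L\subset S^3$ be a based link with a diagram. For each $n$, the complex $\wt C_n(S^3,L)$ is homotopy equivalent to a cube of $\cS$-complexes of the complete resolutions. The resulting spectral sequence of $\Z[x]$-modules converges to $\wh I(S^3,L)$. Its $E_1$-page is the reduced Bar-Natan complex of the mirror of the diagram, for the Frobenius algebra $\Z[x][X]/(X^2-xX)$.
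\end{theorem}

Thus the deformation parameter of \cite{BN} is the generator of $H^2(BS^1)$. The closest earlier result is Kronheimer and Mrowka's spectral sequence \cite{KM3}. It is non-equivariant and in characteristic two, and there the parameter is an element of a ring of local coefficients.

\subsection{Concluding remarks}

Our method is to use holonomy perturbations that vanish on the reducibles but are large normal to them. These realize every chamber, so the saddles can always be made unobstructed. The suspension formula then comes from a bifurcation at a wall.

Organizing Floer theory by chambers, all of which are non-empty, is Fr\o yshov's idea from monopole theory \cite{Fr}; see also \cite{MW} for wall-crossing there. For non-singular instantons on rational homology spheres, transversality at reducibles is treated in \cite{ME}, and wall-crossing is identified with suspension in \cite{DME}, using obstructed gluing. We take the algebra of suspension from \cite{DS2}, and the families of metrics, with the argument for irreducible solutions, from \cite{KM2}.

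The third map in our triangle is a connecting morphism, and we do not compare it with the third map of \cite{DS2}. The cube of $\cS$-complexes is identified only in homology spheres. Local coefficients and Chern--Simons filtrations are not treated.

\medskip\noindent\textbf{Outline.} Section \ref{sec:alg} contains the algebra. Section \ref{sec:links} constructs the complexes and the cobordism maps, and Section \ref{sec:wall} proves the suspension formula. The triangles are proved in Section \ref{sec:tri}, and Theorem \ref{thm:ss} in Section \ref{sec:further}.

\section{Algebraic preliminaries}\label{sec:alg}

\subsection{$\cS$-complexes}

We follow \cite[\S2]{DS2}. An \emph{$\cS$-complex} is a finitely generated free $\Z/2$-graded complex $\wt C=C\oplus C[-1]\oplus\sfR$ whose differential anticommutes with $\chi$. Here $\chi$ maps $C$ identically to $C[-1]$ and kills the other summands. Morphisms are homogeneous chain maps commuting with $\chi$, and homotopies anticommute with $\chi$. Differentials and morphisms have the form
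\[
\wt d=\begin{bmatrix}d&0&0\\ v&-d&\delta_2\\ \delta_1&0&r\end{bmatrix},\qquad
\wt\lambda=\begin{bmatrix}\lambda&0&0\\ \mu&\lambda&\Delta_2\\ \Delta_1&0&\rho\end{bmatrix}.
\]
We call $(C,d)$ and $(\sfR,r)$ the irreducible and reducible complexes. The equation $\wt d^2=0$ says
\begin{gather}
d^2=0,\qquad dv-vd=\delta_2\delta_1,\label{S1}\\
\delta_1d+r\delta_1=0,\qquad d\delta_2=\delta_2r,\qquad r^2=0.\label{S2}
\end{gather}
Put $E_1=\delta_1'\lambda+r'\Delta_1-\Delta_1d$ and $E_2=\lambda\delta_2+d'\Delta_2+\Delta_2r$. Then $\wt\lambda:\wt C\to\wt C'$ is a chain map exactly when
\begin{gather}
d'\lambda=\lambda d,\qquad \mu d+d'\mu+\lambda v-v'\lambda+\Delta_2\delta_1-\delta_2'\Delta_1=0,\label{M1}\\
\rho\delta_1=E_1,\qquad \delta_2'\rho=E_2,\qquad r'\rho=\rho r.\label{M2}
\end{gather}
The equivariant homology $\wh H(\wt C)$ is the homology of $\Z[x]\otimes\wt C$ with differential $-\wt d+x\chi$.

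An \emph{exact triangle} is a triangle homotopy equivalent to that of a mapping cone. The homotopies required in \cite[\S2.7]{DS2} are then supplied, up to signs, by the inclusion and projection of the summands of the cone. An exact triangle induces long exact sequences on irreducible and on equivariant homology.

\begin{lemma}\label{lem:equiv}
An $\cS$-complex with acyclic $C$ and $\sfR$ is contractible. A morphism for which $\lambda$ and $\rho$ are quasi-isomorphisms is a homotopy equivalence.
\end{lemma}

\begin{proof}
As in \cite[\S2.1]{DS2}, choose contractions $H$ of $C$ and $J$ of $\sfR$, and let $\wt H=\operatorname{diag}(H,-H,J)$. The morphism $\wt d\wt H+\wt H\wt d$ is unipotent, and composing $\wt H$ with its inverse gives a contraction. For the second claim apply this to the cone.
\end{proof}

The next lemma will take the place of obstructed gluing.

\begin{lemma}\label{lem:complete}
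Let $\wt C,\wt C'$ be $\cS$-complexes with $\delta_1$ surjective, and let $\lambda,\mu,\Delta_1,\Delta_2$ satisfy \eqref{M1}. Any $\rho$ with $\rho\delta_1=E_1$ completes them to a morphism. If $\delta_2'$ is injective, such a $\rho$ exists.
\end{lemma}

\begin{proof}
Let $Z$ be the left side of the second equation in \eqref{M1}. By \eqref{S1} and \eqref{S2},
\[
0=d'Z-Zd=E_2\delta_1-\delta_2'E_1,\qquad E_1d=-r'E_1.
\]
If $\rho\delta_1=E_1$, these give $E_2\delta_1=\delta_2'\rho\delta_1$ and $\rho r\delta_1=r'\rho\delta_1$, and we may cancel $\delta_1$. If $\delta_2'$ is injective, the first identity shows that $E_1$ kills $\ker\delta_1$, so $E_1$ factors through $\delta_1$.
\end{proof}

\subsection{Suspension}

The suspension $\Sigma\wt C$ has reducible complex $(\sfR,r)$, irreducible group $C[-2]\oplus\sfR[-1]$, and
\[
d_\Sigma=\begin{bmatrix}d&-\delta_2\\0&-r\end{bmatrix},\quad
v_\Sigma=\begin{bmatrix}v&0\\ \delta_1&0\end{bmatrix},\quad
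(\delta_1)_\Sigma=\begin{bmatrix}0&1\end{bmatrix},\quad
(\delta_2)_\Sigma=\begin{bmatrix}v\delta_2\\ \delta_1\delta_2\end{bmatrix}.
\]
Suspension is an invertible operation on homotopy types \cite[\S2.3]{DS2}. There is a morphism $\wt\iota:\wt C\to\Sigma\wt C$ whose only non-zero components are $\lambda=[1,0]^\intercal$ and $\Delta_2=[0,1]^\intercal$. It is injective, and its cokernel is the cone of the identity of $\sfR$, with $\chi=0$. Hence $\wt\iota$ induces an isomorphism on $\wh H$.

The following is in \cite[\S2.4]{DS2} when the reducibles have even grading.

\begin{lemma}\label{lem:factor}
A morphism $\wt\lambda:\wt C\to\wt C'$ with $\rho=0$ factors as $\wt\lambda^\Sigma\,\wt\iota$, where $\wt\lambda^\Sigma:\Sigma\wt C\to\wt C'$ has irreducible component $[\lambda,\Delta_2]$ and reducible component $\tau=\delta_1'\Delta_2+\Delta_1\delta_2$.
\end{lemma}

\begin{proof}
Take $\mu^\Sigma=[\mu,0]$, $\Delta_1^\Sigma=[\Delta_1,0]$ and $\Delta_2^\Sigma=\mu\delta_2+v'\Delta_2$. Since $E_1=E_2=0$, substitution gives \eqref{M1} and $E_1^\Sigma=[0,\tau]=\tau(\delta_1)_\Sigma$. So $\wt\lambda^\Sigma$ is a morphism by Lemma \ref{lem:complete}. The factorization is immediate.
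\end{proof}

\begin{lemma}\label{lem:onto}
If $\sfR$ has even grading, then for large $j$ the map $\delta_1$ of $\Sigma^j\wt C$ is surjective on homology.
\end{lemma}

\begin{proof}
Here $r=0$ and $\delta_1v^i\delta_2=0$. So the irreducible complex of $\Sigma^j\wt C$ is $C\oplus\sfR^j$, its differential sends $(\alpha,\theta_0,\dots,\theta_{j-1})$ to $d\alpha-\sum v^i\delta_2\theta_i\in C$, and $\delta_1$ is the last coordinate. Apply the Cayley--Hamilton theorem to $v$.
\end{proof}

\section{Invariants for arbitrary links}\label{sec:links}

We use singular connections modulo the determinant-one gauge group, as in \cite{KM2}, and usually omit $Y$ and $\omega$ from the notation. We rely on the Fredholm and compactness theory of \cite{KM1,KM2}, which does not require holonomy perturbations to be small, and on the gluing of regular solutions \cite{Don,DS1}. Three facts will be used explicitly. A bubble lowers the index by at least $4$. Around a loop of connections, the change in the Chern--Simons functional is a fixed multiple of the spectral flow. On a closed pair $(X,F)$, a connection of action $\kappa$ has index
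\begin{equation}\label{eq:closed}
8\kappa-\tfrac32\bigl(\chi(X)+\sigma(X)\bigr)+\chi(F)+\tfrac12F\cdot F,
\end{equation}
by \cite[Lemma 2.11]{KM2}.

\subsection{Reducibles and chambers}

A reducible connection has adjoint bundle $\R\oplus K$. Up to overall reversal it orients $L\setminus\partial\omega$, positive meridians having holonomy $i$, and this orientation flips at each point of $\partial\omega$. The orientation at the basepoint $p$ removes the ambiguity and makes $K$ a complex orbifold line bundle.

Let $\cQ(L)$ be the finite set of components of the space of reducibles on which the curvature of $K$ is zero in $H^2(Y;\R)$. Each of them retracts onto a torus of flat connections of dimension $b_1(Y)$. If $Y$ is a homology sphere and $\omega=\emptyset$, then $\cQ(L)$ is the set of quasi-orientations of $L$, that is, of orientations up to overall reversal.

Let $\cP$ be the space of holonomy perturbations of \cite{KM1}. It is built from cylinder functions
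\[
B\longmapsto\int_{D^2}h\bigl(\mathrm{Hol}_{q_{0,z}}B,\dots,\mathrm{Hol}_{q_{l,z}}B\bigr)\,\varpi(z).
\]
Here the $q_i$ are thickened loops with a common base disk, $h$ is conjugation invariant, and $\varpi\ge0$ is a bump form of integral $1$. Let $\cP_0\subset\cP$ consist of the perturbations that vanish on all reducibles. By $S^1$-invariance their gradients also vanish there, so they do not move reducible solutions. A perturbation is \emph{tame} if its reducible critical points all lie in components from $\cQ(L)$. On the other components the curvature is bounded away from zero, so a small perturbation plus any element of $\cP_0$ is tame.

At a reducible critical point $\theta$ the Hessian splits into a real part and a complex part. The latter, the \emph{normal Hessian}, acts on $\Omega^1(K)/d_\theta\Omega^0(K)\cong\ker d_\theta^*$.

A \emph{cobordism} $S:L\to L'$ will mean a surface in $I\times Y$ that is a product near $I\times(\omega\cup\{p\})$ and for which
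\begin{equation}\label{eq:pi1}
\pi_1(Y\setminus L')\longrightarrow\pi_1(I\times Y\setminus S)\quad\text{is surjective.}
\end{equation}
Composites of isotopies, births and saddles satisfy \eqref{eq:pi1}. The bundle data is $I\times\omega$. For a reducible connection $\Theta$ on $S$ with non-degenerate limits, the linearized equation also splits, and
\[
\ind\Theta=m(\Theta)-1+2k(\Theta).
\]
Here $m$ is the expected dimension of the moduli space of abelian solutions, and $k$ is the complex index of the \emph{normal operator}, the part coupled to $K$. In keeping with \cite{DS2} we call $k$ the \emph{height}. Both $m$ and $k$ are additive under composition.

\begin{lemma}\label{lem:loop}
Suppose that the two limits of $\Theta$ are equal and lie in a component from $\cQ(L)$. Let $F\subset S^1\times Y$ be the surface obtained by closing up $S$. Then $m(\Theta)=0$ and $2k(\Theta)=\chi(F)+\frac12F\cdot F$.
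\end{lemma}

\begin{proof}
After closing up, the real part has index $m$, and this equals $b_1-b^+-1=0$ on $S^1\times Y$. The curvature class lies in $H^1(S^1)\otimes H^1(Y)$, so $\kappa=0$. Now use \eqref{eq:closed}.
\end{proof}

Let $\theta,\theta'$ be non-degenerate critical points in the same $\fo\in\cQ(L)$, possibly for different metrics and perturbations. By the lemma, all reducible paths from $\theta$ to $\theta'$ have the same height. We therefore obtain a $\Z$-torsor $\mathcal N_\fo$ and \emph{levels} $n(\theta)\in\mathcal N_\fo$, such that this height is $n(\theta')-n(\theta)$. The level rises by one when an eigenvalue of the normal Hessian passes from negative to positive.

\begin{definition}\label{def:chamber}
A \emph{chamber} is an element $n\in\prod_{\fo\in\cQ(L)}\mathcal N_\fo$. A metric and a tame perturbation \emph{lie in $n$} if all critical points are non-degenerate and each reducible one in $\fo$ has level $n(\fo)$. The chamber $n+1$ is obtained by raising every entry by one. $\blacklozenge$
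\end{definition}

By \eqref{eq:pi1} and Lemma \ref{lem:loop}, the height of a reducible on $S$ depends only on the two chambers and on the component containing its outgoing limit. We call $S$ \emph{unobstructed} for these chambers if all heights are non-negative.

Suppose that $Y$ is a homology sphere and $\omega=\emptyset$. The unperturbed normal Hessian at a flat reducible has a kernel of complex dimension $\eta=\eta(Y,L)$. If a small element of $\cP_0$ splits this into $a$ positive and $b$ negative eigenvalues, we declare the level to be $(a-b)/2$. This identifies each $\mathcal N_\fo$ with $\frac12\eta+\Z$. By \cite[\S3.3]{DS2}, the unperturbed operator of the flat reducible on an oriented cobordism has index $\chi(S)+\sigma(Y,L)-\sigma(Y,L')-\eta-\eta'-1$ on exponentially decaying forms. Small perturbations at the ends add $2b+2a'$. Hence, for any levels $n,n'$,
\begin{equation}\label{eq:height}
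k=\tfrac12\bigl(\chi(S)+\sigma(Y,L)-\sigma(Y,L')\bigr)+n'-n.
\end{equation}
The index formula of \cite[\S3.3]{DS2} also shows that all flat reducibles have the same grading mod $2$. We take it to be even.

\subsection{Realizing chambers}

\begin{lemma}\label{lem:hess}
Let $\theta$ be reducible, let $W\subset\ker d_\theta^*\subset\Omega^1(K)$ be a finite-dimensional complex subspace, and let $Z$ be a compact set of reducibles not containing $\theta$. Every Hermitian form on $W$ is the restriction of the Hessian of an element of $\cP_0$ that vanishes near $Z$.
\end{lemma}

\begin{proof}
Choose based loops $q_0,\dots,q_l$, with $q_0$ a small meridian. Conjugate a tuple near the holonomy of $\theta$ so that its first entry is $e^{it}$ with $0<t<\pi$. The off-diagonal parts of the other entries then form a vector $w\in\C^l$, well defined up to a unit scalar, which vanishes on commuting tuples.

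If the derivative of $w$ in the direction $\phi\in W$ vanishes for all choices of loops, then $\phi$ is $d_\theta$-exact, and so zero. We may thus choose the loops so that $dw$ is injective on $W$ and the holonomies separate $\theta$ from $Z$. Let $h$ be a Hermitian form $Q(w)$ times an invariant cutoff equal to $1$ near the holonomy of $\theta$. As the base disk shrinks, the Hessian on $W$ of the cylinder function tends to $2Q\circ dw$. So the forms that are realized make up a dense linear subspace, hence the whole space.
\end{proof}

\begin{prop}\label{prop:wall}
For each chamber $n$ there is a tame $\pi_0$ with the following property. At each reducible critical point, the real Hessian is non-degenerate and the normal Hessian has kernel $\C$; making this eigenvalue slightly negative or positive gives the level prescribed by $n$ or by $n+1$, respectively. If $b_1(Y)=0$ we may take $\pi_0\in\cP_0$.
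\end{prop}

\begin{proof}
Choose a small finite sum $\pi_1$ of cylinder functions, with thin solid tori, that makes the functional non-degenerate on the space of reducibles. If $b_1(Y)=0$, take $\pi_1=0$. There are finitely many reducible critical points. Using cutoffs as in Lemma \ref{lem:hess}, we can treat them one at a time.

Fix one, $\theta$, and let $D_f$ be its normal Hessian for $\pi_1+f$, where $f\in\cP_0$. List the eigenvalues as continuous functions $\cdots\le\nu_j(f)\le\nu_{j+1}(f)\le\cdots$. Given $j$, we must find $f$ for which $\nu_j(f)=0$ and this eigenvalue is simple.

Choose $l$ disjoint balls away from $L$, $\omega$ and the support of $\pi_1$. On them $\theta$ is trivial and $D_0=\pm{*d}$. In the $i$th ball take an unknotted solid torus $q_i$ with framing $\pm1$. The construction in Lemma \ref{lem:hess}, with $Q=\frac12|w_i|^2$, gives $f_i\in\cP_0$ whose Hessian $P_i$ satisfies
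\[
\langle P_i\phi,\phi\rangle=\int_{D^2}\Bigl|\int_{q_{i,z}}\phi\,\Bigr|^2\varpi(z).
\]
Let $\phi_i$ be a $1$-form supported in the ball with $d\phi_i=(q_i)_*\varpi$. Its integral over each loop $q_{i,z}$ is the framing, up to a universal sign. So $P_i\phi_i=\pm D_0\phi_i$, and we can choose the sign by choosing the framing. Also $P_{i'}\phi_i=0$ for $i'\ne i$, and the $\phi_i$ are independent modulo exact forms.

Thus, with $P=\sum P_i\ge0$, we can make $D_0+P$ have at least $l$ zero eigenvalues. By monotonicity of eigenvalues, each of their indices $j'$ satisfies $\nu_{j'}(0)\le0$. For large $l$ one of them has $j'\le j$, and then $\nu_j(\sum f_i)\ge0$. With the opposite framings we get $\nu_j(-\sum f_i)\le0$ in the same way. By continuity $\nu_j(f)=0$ for some $f$.

For perturbations near this $f$, the small eigenvalues are those of a Hermitian form on $\ker D_f$. By Lemma \ref{lem:hess} this form depends submersively on the perturbation. So we can arrange that $\nu_{j-1}<0=\nu_j<\nu_{j+1}$.
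\end{proof}

Moving off the wall and perturbing slightly at the irreducibles, we see that every chamber is realized. When $b_1(Y)=0$ we use perturbations in $\cP_0$ unless we say otherwise.

\subsection{The $\cS$-complex of a cube}\label{sub:cube}

We treat complexes, morphisms and homotopies together. A \emph{cube} consists of the following data.
\begin{itemize}
\item For each $u\in\{0,1\}^N$, a link $L_u$ with a metric and perturbation lying in a chamber.
\item For each $u>w$, an unobstructed cobordism $S_{uw}:L_u\to L_w$ and a polytope $G_{uw}$ of metrics and perturbations on it. The polytope has dimension $|u-w|-1$, where $|\cdot|$ is the sum of the coordinates. Its facets are the families $G_{uy}\times G_{yw}$, for $u>y>w$, broken along $(Y,L_y)$.
\end{itemize}
See \cite[\S\S3.9, 6]{KM2} for such families. A \emph{piece} from $u$ to $w$ is a solution parametrized by the interior of $G_{uw}$ or, if $u=w$, a non-constant trajectory modulo translation. The cube is \emph{regular} if:
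\begin{itemize}
\item[(R1)] irreducible pieces are regular in the parametrized sense;
\item[(R2)] reducible pieces are regular as parametrized solutions of the abelian equation;
\item[(R3)] the normal operator is surjective at each isolated abelian solution.
\end{itemize}

\begin{lemma}\label{lem:reg}
An arbitrarily small change of the perturbations makes a cube regular.
\end{lemma}

\begin{proof}
We induct on $|u-w|$. If $u=w$ we change the perturbation away from the critical points. Otherwise we add time-dependent terms on a collar of the outgoing end.

Suppose that a solution is reducible on one slice of the collar. The reduction extends along every path by unique continuation: see \cite[\S4.3.4]{DK} where the equation is unperturbed, and \cite[\S7.1]{KM0} on the necks. It has no monodromy, by \eqref{eq:pi1}. So irreducible pieces are irreducible on every such slice. The linearized argument shows that, at a reducible piece, a non-zero element of the kernel or cokernel is non-zero modulo gauge on every such slice.

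Cylinder functions separate tangent vectors to the space of reducibles, so the Sard--Smale argument gives (R2). If $b_1(Y)=0$, then (R2) already holds in $\cP_0$. From now on we add only elements of $\cP_0$.

Condition (R3) concerns finitely many solutions. Suppose that the normal operator at one of them has a non-zero element $\psi$ in its cokernel. Its index is non-negative, so it has a non-zero element $\phi$ in its kernel. Lemma \ref{lem:hess} gives a function whose Hessian pairs $\phi(t_0)$ and $\psi(t_0)$ non-trivially. We concentrate its effect near the time $t_0$. On a collar we do so with a bump function of time. On a trajectory we shrink the cutoff, which suffices because a non-constant abelian trajectory is injective. The induced map from kernel to cokernel is then non-zero, so a small multiple of this perturbation lowers the dimension of the cokernel. Repeating gives (R3).

Finally, the Sard--Smale argument with functions supported away from the reducibles gives (R1).
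\end{proof}

For a piece $A$ put $e(A)=\ind A+|u-w|$, so that its moduli space has expected dimension $e-1$. In a regular cube,
\begin{equation}\label{eq:e}
e\ge1\ \text{ if $A$ is irreducible},\qquad e=(m+|u-w|-1)+2k\ge0\ \text{ if $A$ is reducible}.
\end{equation}
The bracket is the dimension of the abelian moduli space. So $e=0$ exactly for isolated abelian solutions of height zero. If a sequence with a given value of $e$ converges to a chain of pieces $A_i$, then
\begin{equation}\label{eq:add}
e\ \ge\ \sum e(A_i)+\#\{\text{reducible intermediate limits}\}+4\,\#\{\text{bubbles}\},
\end{equation}
with equality if there are no bubbles.

Let $C$ and $\sfR$ be generated by the irreducible and the reducible critical points at all vertices. Define $d,\delta_1,\delta_2$ by counting pieces with $e=1$, and $r$ by counting pieces with $e=0$.

To define $v$, choose frames at $p$ for the irreducible critical points, and let $H\in\R/\Z$ be the holonomy along $\R\times\{p\}$. It is additive on broken solutions. Lift $H$ to $\R$ at each piece with $e=1$ and irreducible limits. This lifts $H$ on the boundary of each compactified moduli space with $e=2$ and irreducible limits, and $v$ counts the degree of $H$ relative to the boundary. Equivalently, one deforms $H$ to be trivial on isolated pieces, as with the modified holonomy maps of \cite[\S3.3]{DS1}.

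Moduli spaces are oriented as in \cite[\S4.6]{DS2}. At reducibles this uses the complex orientation of the normal operator, which is compatible with gluing. The block from $u$ to $w$ carries the sign of \cite[\S6]{KM2}, and $\chi$ is multiplied by $(-1)^{|u|}$ at the vertex $u$, as in a mapping cone.

\begin{prop}\label{prop:cube}
For a regular cube these maps define an $\cS$-complex.
\end{prop}

\begin{proof}
We list the limits allowed by \eqref{eq:e} and \eqref{eq:add}. There are no bubbles when $e\le3$.

Suppose that both ends are irreducible. A reducible intermediate limit forces $e\ge3$. So the spaces with $e=1$ are finite, and those with $e=2$ give $d^2=0$. When $e=3$, the only chains through a reducible consist of two irreducible pieces with $e=1$. Each gives a boundary circle of gluing parameters, on which $H$ has degree $\pm1$. The total degree of $H$ on the boundary of the compactified surface is zero. This gives $dv-vd=\delta_2\delta_1$, as in \cite[\S3.3]{DS1}.

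Suppose that exactly one end is reducible. The spaces with $e=1$ are finite. When $e=2$, a chain consists either of two pieces with $e=1$ joined at an irreducible, or of a piece with $e=1$ and a reducible piece with $e=0$. The latter is unobstructed by (R2) and (R3), and its stabilizer absorbs the gluing parameter. Each chain thus gives one end, and we obtain the first two equations of \eqref{S2}.

Finally, $r^2=0$ follows from the one-dimensional abelian moduli spaces of height zero. Heights are additive and non-negative, so these break only into pieces of height zero.
\end{proof}

The case $N=0$ defines $\wt C_n(L)$, which is relatively $\Z/4$-graded. The case $N=1$ assigns a morphism $\wt C_n(L)\to\wt C_{n'}(L')$, homogeneous for these gradings, to an unobstructed cobordism. It is defined up to sign, and with a canonical sign for a product. Translation-invariant data on a product give the identity. The case $N=2$ then shows that, up to homotopy, the morphism is independent of the data and respects composition.

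In particular there are \emph{continuation morphisms} $\wt C_n(L)\to\wt C_{n'}(L)$ whenever $n\le n'$. Those with $n=n'$ show that the homotopy type of $\wt C_n(L)$ depends only on the chamber.

\section{Wall-crossing}\label{sec:wall}

\begin{theorem}\label{thm:wall}
There are regular perturbations $\pi_-$ in $n$ and $\pi_+$ in $n+1$, and a continuation morphism $\wt\lambda$ between them, such that $\wt\lambda^\Sigma:\Sigma\wt C_n(L)\to\wt C_{n+1}(L)$ is an isomorphism.
\end{theorem}

\begin{proof}
All reducibles on the continuation cylinder have height one. So $\rho=0$, and Lemma \ref{lem:factor} applies. It suffices to make $[\lambda,\Delta_2]$ and $\tau$ invertible.

\emph{The critical points.} Take $\pi_0$ from Proposition \ref{prop:wall}. Using positive definite forms $Q$ in the proof of Lemma \ref{lem:hess}, we obtain $f_2\in\cP_0$ whose Hessian is positive on each kernel $\C$. Using $Q^2$ instead, we obtain $f_4\in\cP_0$, which vanishes to fourth order along the reducibles and has positive quartic term on each kernel. Put $\pi^t=\pi_0-Mf_4+tf_2$.

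Let $\theta$ be a reducible critical point. By Lyapunov--Schmidt reduction, the critical points of $\pi^t$ near $\theta$ correspond to the critical orbits of an $S^1$-invariant function $G(t,|z|^2)$ on $\C$, where
\[
\partial_sG(t,s)=at-bs+O(t^2+s^2),\qquad a>0.
\]
The coefficient $b$ grows linearly with $M$, and we fix $M$ so that $b>0$ for every $\theta$. For small $t\le0$ the only critical point near $\theta$ is $\theta$ itself. For small $t>0$ there is exactly one more, a non-degenerate irreducible $\zeta_\theta$, which is a maximum in the radial direction.

In particular the irreducible critical set of $\pi^0$ is compact. Make it non-degenerate by adding a small perturbation supported away from the reducibles. Now let $t>0$ be small, let $\pi_\pm=\pi^{\pm t}$, and interpolate between them over a fixed interval. Make these data regular by changes that are negligible compared with $t$.

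The bases of the source and target of $[\lambda,\Delta_2]$ are both indexed by the critical points $y$ of $\pi^0$. Denote their elements by $y^-$ and $y^+$, so that $y^+=\zeta_\theta$ if $y=\theta$. A short path from $y^-$ to $y^+$ has index zero. For irreducible $y$ this is clear. For $y=\theta$ it holds because the short paths to $\theta$ for $\pi_+$, from $\theta$ for $\pi_-$ and from $\zeta_\theta$, both have index one.

\emph{Triangularity.} Suppose that, for a sequence $t\to0$, there are index zero solutions from $y_i^-$ to $y_{i+1}^+$, for $i\in\Z/l$. Together with the reversed short paths they form a loop of spectral flow zero, around which the Chern--Simons functional does not change. The energy of each solution, that is, the squared $L^2$ norm of the perturbed gradient, differs by $o(1)$ from the drop of the functional perturbed by $\pi^0$. So the sum of the energies tends to zero.

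By compactness, every unit interval of each solution is then close to a critical point of $\pi^0$. These points are isolated, so each solution stays near just one of them, and all the $y_i$ coincide. Thus for small $t$ the off-diagonal entries of $[\lambda,\Delta_2]$ contain no cycle, and this matrix is triangular in a suitable order. The entries of $\tau$ count broken solutions of index one, and the short reducible path from $\theta$ to $\theta$ has index one. So the same argument shows that $\tau$ is triangular. The case $l=1$ shows that all solutions, broken or not, with the same ends and index as a short path stay near the corresponding critical point.

\emph{The diagonal.} If $y$ is irreducible, the implicit function theorem gives exactly one solution near $y$, so the diagonal entry is $\pm1$.

For $y=\theta$, consider the one-dimensional moduli space from $\theta$ to $\theta$ on the continuation cylinder. The real Hessian is non-degenerate, so this space contains exactly one reducible. That reducible has height one and is regular, so it has a neighborhood $\C/S^1$ and is a boundary point. The other ends are broken solutions that stay near $\theta$. They can break only at $\zeta_\theta$, since a trajectory from $\theta$ to itself that stays nearby is constant. Counting boundary points gives
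\[
\langle\tau\theta,\theta\rangle=\langle\delta_1'\zeta_\theta,\theta\rangle\,\langle\Delta_2\theta,\zeta_\theta\rangle=\pm1.
\]
Both factors are integers, so $\langle\Delta_2\theta,\zeta_\theta\rangle=\pm1$ as well.
\end{proof}

\begin{cor}\label{cor:special}
Every chamber contains a regular perturbation with $\delta_1$ surjective, and one with $\delta_2$ injective.
\end{cor}

\begin{proof}
The first claim holds because $(\delta_1)_\Sigma$ is surjective. For the second, apply the first to $-Y$. This reverses trajectories and turns $\delta_1$ into the transpose of $\delta_2$, up to signs.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:inv} and \ref{thm:general}(i)]
Invariance was proved in Subsection \ref{sub:cube}, and the suspension formula is Theorem \ref{thm:wall}. For Theorem \ref{thm:inv} take the constant chamber $n$. When the determinant is non-zero, the small perturbations of \cite{DS2} lie in the chamber $0$.

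Theorem \ref{thm:wall} identifies continuation from $n$ to $n+1$ with $\wt\iota$, which is an isomorphism on $\wh H$. Given $n\le n'$, choose $j$ with $n\le n'\le n+j\le n'+j$. On $\wh H$, the composite of any two consecutive continuation maps here is invertible, so all three are invertible. Any two chambers have an upper bound, and so $\wh I(L)=\wh H(\wt C_n(L))$ is canonically independent of $n$.
\end{proof}

Any cobordism $S$ is unobstructed once the outgoing chamber is high enough. It therefore induces a $\Z[x]$-linear map $\wh I(S)$, and these maps are functorial up to sign.

\section{Proof of the exact triangles}\label{sec:tri}

\subsection{Setup}\label{sub:setup}

We allow $N$ disjoint skein balls, for use in Section \ref{sec:further}. They give links $L_u$ for $u\in\Z^N$, periodic mod $3$ in each coordinate. Lowering a coordinate by one passes to the next link of a skein triple. For $u>w$ let $S_{uw}$ be the composite of the saddles.

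A reducible divides the four endpoints on a skein ball into an incoming pair and an outgoing pair. There are three partitions of four points into pairs, and they are realized by the strands of the three tangles. The in--out partition is compatible with the two tangles that do not realize it, and with the saddle between these two, but with no other saddle. A flat reducible outside the ball extends uniquely over a compatible tangle or saddle.

It follows that the disjoint union of the sets $\cQ(L_u)$, for $u\in(\Z/3)^N$, falls into \emph{classes}. A class has one member at each vertex of a subcube $\prod_i\{c_i,c_i-1\}$. A reducible on a saddle with critical limits joins adjacent members of one class.

Chambers $(n_u)$, periodic mod $3$, are \emph{balanced} if all such reducibles have height zero. Heights are additive, and saddles in different balls commute. So in each class we can choose the level of one member freely, and this determines the others. In particular any chamber at one vertex extends to a balanced family. We fix a balanced family.

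Let $\overline S$ be the reverse of a saddle $S$. Closing up $\overline S\circ S$ gives a surface with Euler characteristic $-2$ and, by reflection symmetry, self-intersection zero. So Lemma \ref{lem:loop} gives
\begin{equation}\label{eq:rev}
k=-1\quad\text{for reducibles on }\overline S.
\end{equation}

We use the families $G_{uw}$ of \cite[\S\S6--7]{KM2}; see also \cite[\S5.1]{DS2}. They are defined for $u-w\in\{0,1\}^{N-1}\times\{0,1,2,3\}$ and have dimension $|u-w|-1$. When the last coordinate of $u-w$ is $2$ or $3$ they have \emph{extra facets}, on which a $4$-ball is broken off. These are of two types.
\begin{itemize}
\item[(a)] The ball contains $\mathbf{RP}^2$ minus a disk, with self-intersection $+2$, bounded by an unknot. Replacing this surface by a disk turns two successive saddles into the reverse of the third.
\item[(b)] The ball contains $\mathbf{RP}^2$ minus two disks, with self-intersection $+2$, bounded by a two-component unlink. Replacing this surface by two disks turns three successive saddles into a product. This type occurs only when the last coordinate is $3$.
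\end{itemize}
Neither ball carries a flat connection.

We now also call a solution a \emph{piece} if its metric is broken only along such spheres. Its \emph{main part} is the component outside the balls. Capping off the main part with disks gives a cobordism satisfying \eqref{eq:pi1}. So the proof of Lemma \ref{lem:reg} lets us assume (R1) and (R2) for main parts as well.

\begin{lemma}\label{lem:extra}
A piece over an extra facet has $e\ge0$. If its main part is irreducible, then $e\ge1$; if moreover no ball of type (b) is broken off, then $e\ge3$.
\end{lemma}

\begin{proof}
Let $i_0$ be the index of the main part, capped off by a flat connection on the ball with disks. Let $\kappa$ be the action in the outermost ball that is broken off, including its necks. By \eqref{eq:closed} and excision, the index of the piece is $i_0+8\kappa$ in case (a), and $i_0+8\kappa-2$ in case (b). Thus $8\kappa$ is an integer, and it is positive because the ball has no flat connection. The face has dimension at most $|u-w|-2$.

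If the main part is irreducible, then $i_0\ge2-|u-w|$ by (R1). This gives $e\ge3$ in case (a) and $e\ge1$ in case (b).

If it is reducible, then $i_0=m-1+2k$, with $m\ge2-|u-w|$ by (R2). In case (a) we have $k=-1$ by \eqref{eq:rev}, and in case (b) we have $k=0$. Both give $e\ge0$.
\end{proof}

\subsection{The irreducible and reducible complexes}

Let $\cC_j$ be the sum of the irreducible complexes over $\{0,1\}^{N-1}\times\{j\}$. Counting pieces with $e=1$ and irreducible limits, with the signs of \cite{KM2}, gives maps $\mathbf d$, $\mathbf F$ and $\mathbf J$, which lower $j$ by $0$, $1$ and $2$.

\begin{prop}\label{prop:irr}
The group $\cC_1\oplus\cC_0\oplus\cC_{-1}$, with the map $\mathbf d+\mathbf F+\mathbf J$, is an acyclic complex.
\end{prop}

\begin{proof}
For bundles with no reducibles this is proved in \cite[\S7]{KM2}, as follows. The ends of the spaces with $e=2$ give
\[
\mathbf d^2=0,\qquad \mathbf{dF}+\mathbf{Fd}=0,\qquad \mathbf F^2+\mathbf{dJ}+\mathbf{Jd}=0.
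\]
They also give a homotopy from $\mathbf{FJ}+\mathbf{JF}$ to the map that counts ends at the facets of type (b). That map is triangular with respect to the vertices. Up to sign, each diagonal block is the map of a product cobordism with a broken metric, and a one-parameter family joins it to the identity. The triangle detection lemma \cite[Lemma 7.1]{KM2} finishes the proof.

This argument involves only moduli spaces of dimension at most one with irreducible limits. It applies here provided that no sequence in these spaces breaks at a reducible critical point of some $(Y,L_u)$, for then all main parts remain irreducible. In a chain with such a break, the first and last pieces have $e\ge1$ and the others have $e\ge0$, by \eqref{eq:e} and Lemma \ref{lem:extra}. So $e\ge3$ by \eqref{eq:add}, which is too large. In the final one-parameter family all heights are zero, so the same count applies.
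\end{proof}

Let $\wt T$ be the sum of the $\cS$-complexes over $\{0,1\}^{N-1}\times\{1,0,-1\}$. Define $d,v,\delta_1,\delta_2,r$ on $\wt T$ by the counts of Subsection \ref{sub:cube}, over the interiors of the families. The composite of two successive saddles in one ball is non-orientable away from $I\times\omega$, so it has no reducibles. Hence $r$ has no block from $j=1$ to $j=-1$.

\begin{lemma}\label{lem:T}
These maps are well defined and satisfy \eqref{S1}. If no reducible main part occurs over the extra facets, they also satisfy \eqref{S2}.
\end{lemma}

\begin{proof}
Only facets of type (a) are present. We repeat the proof of Proposition \ref{prop:cube}, using Lemma \ref{lem:extra}. A reducible main part forces $e\ge4$ if both ends of the chain are irreducible, and $e\ge2$ if one is. So it affects neither the definitions nor \eqref{S1}.

An irreducible main part over an extra facet forces $e\ge3$. So it can occur only in the proof of the relation for $v$, and only in a chain consisting of a single piece. Such limits form a compact set, disjoint from the other broken solutions. Their main parts are isolated, so they are finite in number. The line $\R\times\{p\}$ lies in the main part. Hence, after these ends are truncated, $H$ is nearly constant on each new boundary circle and has degree zero there.
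\end{proof}

\begin{lemma}\label{lem:ab}
If a saddle $S:L\to L'$ joins $\fo\in\cQ(L)$ to $\fo'\in\cQ(L')$, then $\rho$ is a quasi-isomorphism between the corresponding summands of the reducible complexes.
\end{lemma}

\begin{proof}
If $b_1(Y)=0$, there is one abelian solution and both summands are $\Z$. In general, the abelian solutions define a Floer theory of their own. By continuation in that theory, we may compute with any convenient perturbation.

Choose a finite sum $f$ of cylinder functions, supported outside the skein ball, that makes the abelian critical points non-degenerate. Use $f$ at both ends and at all times on the cobordism. Relative to a flat reducible, an abelian connection is a $1$-form $\phi$, and the equation is
\[
\Phi^+=0,\qquad \Phi=d\phi+V(\phi),
\]
where on each slice $V(\phi)$ is the closed $2$-form dual to $df$. The critical point equation $d\phi+V(\phi)=0$ does not involve the metric, and its solutions can be gauged to vanish on the skein ball. So the two ends have the same critical points and the same critical values.

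By Stokes' theorem, $\|\Phi\|^2=-\int\Phi\wedge\Phi$ is a positive multiple of the drop of the perturbed functional, which is real-valued on $\fo$. A solution with zero drop thus has $\Phi=0$, and it is constant in a suitable gauge. So $\rho$ is triangular with respect to critical values.

The linearization of the same identity shows that a constant solution has no infinitesimal deformations, so $m\le0$. The same holds on $\overline S$, and the two values of $m$ add up to zero by Lemma \ref{lem:loop}. So the constant solutions are regular, and the diagonal entries are $\pm1$. By compactness, these conclusions survive a small perturbation making the other solutions regular.
\end{proof}

\subsection{The triangles and Euler characteristics}

\begin{proof}[Proof of Theorem \ref{thm:general}(ii)]
Balanced chambers exist by Subsection \ref{sub:setup}. Take $N=1$, and consider an arc of the link outside the skein ball. Under any reducible, its ends are of opposite in--out type if it contains an even number of points of $\partial\omega$, and of the same type otherwise. In either case one of the three partitions is excluded. So one of the saddles carries no reducible connection.

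Index the links so that this saddle is $L_{-1}\to L_{-2}$. The main part over the extra facet of $G_{1,-1}$ caps off to its reverse, and therefore cannot be reducible. By Lemma \ref{lem:T}, $\wt T$ is an $\cS$-complex. Its irreducible complex is acyclic by Proposition \ref{prop:irr}. Its reducible complex is the direct sum, over the classes, of the cones of the maps in Lemma \ref{lem:ab}, so this too is acyclic. Hence $\wt T$ is contractible, by Lemma \ref{lem:equiv}.

Now $\wt T$ is the cone of a morphism
\[
\operatorname{Cone}\bigl(\wt C_{n_1}(L_1)\to\wt C_{n_0}(L_0)\bigr)\longrightarrow\wt C_{n_{-1}}(L_{-1})
\]
that extends the saddle morphism on $\wt C_{n_0}(L_0)$. This morphism is therefore a homotopy equivalence, which gives the triangle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The saddle $L'\to L''$ is non-orientable, so we take $(L_1,L_0,L_{-1})=(L'',L,L')$. By \eqref{eq:height}, with $\chi(S)=-1$, the constant chambers $n'',n,n'$ are balanced. The two saddle morphisms have $\rho\ne0$, so they have even degree.
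\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:euler}]
The claim is that
\[
\chi(I_n(Y,L))=\sum_{\fo\in\cQ(L)}\bigl(4\lambda(Y)+\tfrac12\sigma(Y,L,\fo)-n\bigr).
\]
For a knot and $n=0$ this is \cite[Theorem 1.3]{DS1}, which rests on \cite{Her}. Suspension lowers the Euler characteristic by the rank of $\sfR$, so the claim holds for knots and all $n$.

A link with several components is the link $L$ of some triple as in Theorem \ref{thm:main}, and the left side is additive in that triangle. We have $\cQ(L)=\cQ(L')\sqcup\cQ(L'')$, and the two parts have equal size. The quantity $\frac12\sigma-n$ for $L$ exceeds that for $L'$ by $\frac12$, and falls short of that for $L''$ by $\frac12$. So the right side is additive too, and we induct on $|L|$.
\end{proof}

\section{Further constructions}\label{sec:further}

In this section $Y$ is an integer homology sphere and $\omega=\emptyset$.

\subsection{Cubes of resolutions}

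\begin{theorem}\label{thm:cube}
Fix $N$ skein balls and balanced chambers. Let $L=L_{(-1,\dots,-1)}$, with chamber $n$. Up to a grading shift, the $\cS$-complex of the cube $\{0,1\}^N$ is homotopy equivalent to $\wt C_n(L)$.
\end{theorem}

\begin{proof}
Let $\wt\cC^{(i)}$ be the $\cS$-complex of the cube $\{0,1\}^i\times\{-1\}^{N-i}$. To compare two choices of perturbations on it, add one more direction to the cube, in which the cobordism is a product. This gives a triangular morphism whose diagonal blocks are continuation morphisms. By Lemma \ref{lem:equiv}, the homotopy type of $\wt\cC^{(i)}$ depends only on the chambers.

If the new direction raises all chambers by one, the morphism has $\rho=0$. Lemma \ref{lem:factor}, with the data of Theorem \ref{thm:wall} on the new edges, then shows that raising the chambers suspends $\wt\cC^{(i)}$. Since suspension is invertible, we may raise all chambers as often as we like. By Lemma \ref{lem:onto} we may thus assume that $\delta_1$ is surjective on homology for $\wt\cC^{(0)}=\wt C_n(L)$.

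Form $\wt T$ using the first $i$ balls, so that $\wt T=\wt\cC^{(i)}\oplus\wt\cC^{(i-1)}$. Obstructed reducibles may now occur over the extra facets. By Corollary \ref{cor:special}, choose perturbations with $\delta_1$ surjective at the vertices of the first summand, and with $\delta_2$ injective at those of the second. By triangularity the two summands have these same properties.

By Lemma \ref{lem:T} the relations \eqref{S1} hold on $\wt T$. After the sign change of a mapping cone, they say that the blocks from the first summand to the second satisfy \eqref{M1}. Lemma \ref{lem:complete} completes these blocks to a morphism $\wt\cC^{(i)}\to\wt\cC^{(i-1)}$. Its irreducible component is a quasi-isomorphism, by Proposition \ref{prop:irr}.

Composing these morphisms with the continuation equivalences, we obtain $\wt\lambda:\wt\cC^{(N)}\to\wt C_n(L)$ with $\lambda$ a quasi-isomorphism. By \eqref{M2}, $\rho_*(\delta_1)_*=(\delta_1')_*\lambda_*$. So $\rho_*$ is surjective.

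The reducible complex of $\wt\cC^{(N)}$ is a sum over the classes. A class meets $\{0,1\}^N$ in a subcube whose edge maps are $\pm1$. It contributes zero to homology unless this subcube is a single vertex. That happens exactly when the class has a member at $(-1,\dots,-1)$. So the source and target of $\rho_*$ are both free of rank $|\cQ(L)|$, and $\rho_*$ is an isomorphism. Lemma \ref{lem:equiv} finishes the proof.
\end{proof}

\subsection{Unlinks}

Now let $Y=S^3$. Let $L$ be an unlink with components $O_0,\dots,O_l$, where $p\in O_0$. For the unknot $U$ we have $\wt C_0(U)=\Z$ and $\wh I(U)=\Z[x]$.

\begin{lemma}\label{lem:ev}
Let $S:L\to U$ be a cobordism.
\begin{itemize}
\item[(i)] If $S$ is non-orientable, then $\wh I(S)=0$.
\item[(ii)] If $S$ is connected and planar, and induces $\fo\in\cQ(L)$, then $\wh I(S)$ is a surjection $\ev_\fo$ which, up to sign, depends only on $\fo$.
\item[(iii)] If $S$ is connected, adding a trivial handle multiplies $\wh I(S)$ by $\pm x$.
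\end{itemize}
\end{lemma}

\begin{proof}
We claim that for each $\fo$ there is a chamber $n$ with $n(\fo)=-l/2$ in which the irreducible homology vanishes. This is clear for $l=0$. For $l>0$, place $L$ in a skein triple in which $L'$ and $L''$ are unlinks with $l$ components and $\fo$ extends over $L\to L'$. Choose such chambers for $L'$ and $L''$ by induction. They determine a balanced chamber for $L$, which has $n(\fo)=-l/2$ by \eqref{eq:height}. The exact triangle proves the claim.

In this chamber, choose $\Delta_2$ with $d\Delta_2=\delta_2$. Together with $\rho=1$ it defines a homotopy equivalence $\sfR\to\wt C_n(L)$. A morphism $\sfR\to\wt C_0(U)$ has no component other than $\rho$. In case (i) there are no reducibles, so $\rho=0$. In case (ii) there is one, of height zero by \eqref{eq:height}, so $\rho$ is $\pm$ the coordinate of $\fo$.

For (iii), slide the handle to the outgoing end. It then suffices to treat a cobordism $U\to U$ of genus one. This has height zero from the chamber $0$ to the chamber $1$. The complex $\wt C_1(U)\simeq\Sigma\Z$ has basis $\theta,\zeta,\chi\zeta$, in gradings $0,1,2$ mod $4$, with $\wt d\zeta=\theta$. The cobordism sends the generator to $\pm\theta$, since $\rho=\pm1$ and the map is homogeneous. Continuation sends it to $\chi\zeta$. In equivariant homology $[\theta]=x[\chi\zeta]$.
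\end{proof}

Identify $\cQ(L)$ with $\{0,1\}^l$ by letting $s_i$ record whether $O_i$ is reversed from a reference orientation, with $s_0=0$. Let $\Lambda(L)$ be the $\Z[x]$-algebra of functions $\cQ(L)\to\Z[x]$ generated by the $X_i=xs_i$. Then
\[
\Lambda(L)=\Z[x][X_1,\dots,X_l]/(X_i^2-xX_i).
\]
A change of reference replaces some $X_i$ by $x-X_i$, so $\Lambda(L)$ does not depend on the reference. This way of describing the algebra by orientations goes back to Lee \cite{Lee}. Note that an integer-valued function $\varepsilon$ lies in $\Lambda(L)$ only if it is constant, and that $x\varepsilon$ lies in $\Lambda(L)$ only if $\varepsilon$ is affine in $s$.

\begin{lemma}\label{lem:lattice}
For a suitable choice of signs, the maps $\ev_\fo$ define an isomorphism $\wh I(L)\cong\Lambda(L)$.
\end{lemma}

\begin{proof}
Arrange $O_1,\dots,O_l$ as small circles next to $O_0$, in disjoint balls. In the $i$th ball there is a skein triple with $L'\cong L''\cong L\setminus O_i$. The birth of $O_i$ followed by the saddle $L\to L'$ is isotopic to the trace of an isotopy, so the exact triangle splits. Thus $\wh I(L)$ is the direct sum of two copies of $\wh I(L\setminus O_i)$, included by the birth and by the splitting saddle $L''\to L$.

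By induction $\wh I(L)$ has a basis $b_A$, indexed by $A\subset\{1,\dots,l\}$. Here $b_A$ is the image of $1\in\wh I(U)$ under the cobordism that splits off $O_i$ for $i\in A$ and creates the other circles by births. Choose the reference orientation so that the $i$th splitting saddle is compatible with $s_i=1$.

We apply Lemma \ref{lem:ev} to composites. By (ii), $\ev_s(b_\emptyset)=\pm1$, and we fix the signs so that it is $1$. By (i), $\ev_s(b_A)=0$ unless $s_i=1$ for all $i\in A$.

Suppose that $s_i=1$ for all $i\in A$, and precompose $\ev_s$ with the births of the $O_i$ for $i\notin A$. By (ii) the result is, up to sign, the map of the reversed splitting cobordism. The sign does not depend on $s$, because all these composites take the value $1$ on the class given by the remaining births. By (iii), $\ev_s(b_A)=\pm x^{|A|}$, with a sign independent of $s$. So $b_A$ maps to $\pm\prod_{i\in A}X_i$, and these monomials form a basis of $\Lambda(L)$.
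\end{proof}

\subsection{The spectral sequence}

\begin{proof}[Proof of Theorem \ref{thm:ss}]
Put a skein ball at each crossing, so that the $L_u$ with $u\in\{0,1\}^N$ are the complete resolutions. Theorem \ref{thm:cube} gives the first claim. Filtering the equivariant complex of the cube by $|u|$ gives a spectral sequence converging to $\wh I(L)$. It has $E_1=\bigoplus_u\wh I(L_u)$, and $d_1$ is a signed sum of saddle maps.

Identify $\wh I(L_u)$ with $\Lambda(L_u)$, taking as reference the orientation given by a checkerboard coloring. This orientation extends over every saddle $S$ of the cube. Let $O_i,O_j$ be the two circles that $S$ merges or creates. A quasi-orientation of the link containing them extends over $S$ exactly when $s_i=s_j$. Below, $s'$ is a quasi-orientation of the outgoing link, and $s$ is the corresponding one of the incoming link when it exists.

Suppose that $S$ is a merge. By Lemma \ref{lem:ev}(ii),
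\[
\ev_{s'}\circ\,\wh I(S)=\varepsilon(s')\ev_s,\qquad\varepsilon(s')=\pm1.
\]
The function $\varepsilon$ is the image of $1$, so it lies in $\Lambda$ and is constant. Hence, up to sign, $\wh I(S)$ is the map that sets $X_i=X_j$.

Suppose that $S$ is a split. If $s_i'\ne s_j'$, then $\ev_{s'}\circ\,\wh I(S)=0$ by Lemma \ref{lem:ev}(i). Otherwise $\ev_{s'}=\pm\ev_s\circ\,\wh I(\overline S)$ by (ii). Since $\overline S\circ S$ is a product with a trivial handle, (iii) gives
\[
\ev_{s'}\circ\,\wh I(S)=\varepsilon(s')\,x\,\ev_s,\qquad\varepsilon(s')=\pm1.
\]
Extend $\varepsilon$ by zero. Then $x\varepsilon$ is the image of $1$, so $\varepsilon$ is affine. It vanishes where $s_i'+s_j'=1$, and therefore $\varepsilon=\pm(s_i'+s_j'-1)$. Hence, up to sign, $\wh I(S)$ is multiplication by $X_i+X_j-x$.

With $X_0=0$, these are the multiplication and comultiplication of the reduced Bar-Natan complex. Around a square, its two composites are equal. They are also non-zero, as one sees by evaluating the image of $1$ at $s=0$. So $d_1^2=0$ forces an odd number of minus signs on each square. Any two such sign assignments differ by changes of sign at the vertices. As in \cite{KM2}, the edges run from $1$-resolutions to $0$-resolutions, so the complex is that of the mirror diagram.
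\end{proof}

\end{document}
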